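# Optimal Hölder exponents for the inhomogeneous parabolic normalized $p$-Laplace equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Attouchi and Parviainen proved that solutions of $u_t-\Delta_p^Nu=f$ with bounded continuous $f$ are locally $C^{1+\alpha,(1+\alpha)/2}$ for some $\alpha>0$. We determine all admissible exponents in the plane. In particular, for $p>2$ the estimate holds at the Iwaniec–Manfredi exponent itself. We also prove that $u$ is Hölder continuous in time with every exponent below $1$ if $p\ge n$ or $n=2$, which is optimal. In all other cases we obtain a time exponent larger than $3/4$.

## 1. Introduction

Let $n\ge2$, $1<p<\infty$, $Q_r(x,t)=B_r(x)\times(t-r^2,t]$ and $Q_r=Q_r(0,0)$. We consider bounded viscosity solutions, in the sense of [AP], of
$$
u_t-\Delta_p^Nu=f\quad\text{in }Q_1,\qquad \Delta_p^Nu=\Delta u+(p-2)\frac{D^2u\,Du\cdot Du}{|Du|^2},\tag{1}
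$$
where $f$ is continuous and bounded. Put $\mathcal N=\|u\|_{L^\infty(Q_1)}+\|f\|_{L^\infty(Q_1)}$. For $\alpha,\gamma\in(0,1]$ consider the estimates
$$
\|u\|_{C^{1+\alpha,(1+\alpha)/2}(Q_{1/2})}\le C\mathcal N,\tag{$G_\alpha$}
$$
$$
|u(x,t)-u(x,t')|\le C\mathcal N|t-t'|^\gamma\quad\text{in }Q_{1/2}.\tag{$T_\gamma$}
$$
The norm in $(G_\alpha)$ controls $\|Du\|_{C^{\alpha,\alpha/2}}$ and the $\frac{1+\alpha}2$-Hölder seminorm of $u$ in time. We say that an estimate *holds* if it is true for all solutions, with $C$ depending only on $n$, $p$ and the exponent. Estimates on general domains follow by scaling and covering.

Let $\alpha_H=\alpha_H(n,p)$ be the supremum of the $\alpha\in(0,1)$ such that $\|g\|_{C^{1,\alpha}(B_{1/2})}\le C\|g\|_{L^\infty(B_1)}$ for all $p$-harmonic functions $g$ in $B_1\subset\mathbb R^n$. Set
$$
\alpha_p=\frac{p+\sqrt{p^2+12(p-1)}}{6(p-1)}.
$$
Then $\frac13<\alpha_p<1$ for $p>2$, and $\alpha_p\ge1$ for $p\le2$.

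### Previous results

* Jin and Silvestre [JS] proved $(G_\alpha)$ for $f=0$ and some $\alpha>0$. The main theorem of Attouchi and Parviainen [AP] is $(G_\alpha)$ for some $\alpha>0$. Akman, Banerjee and Munive [ABM] allow unbounded sources, again with an unspecified exponent.
* Andrade and Santos [AS] obtain any prescribed $\alpha<1$ if $|p-2|$ is small in terms of $\alpha$. See also [WZJ].
* For the elliptic equation, Attouchi, Parviainen and Ruosteenoja [APR] reach every $\alpha<\alpha_H$.
* For $f=0$, Lee and Yun [LY] recently proved $(T_1)$ and deduced $(G_\alpha)$ for every $\alpha<\alpha_H$.
* Iwaniec and Manfredi [IM] proved that planar $p$-harmonic functions, $p>2$, belong to $C^{1,\alpha_p}_{\rm loc}$, and that this exponent is optimal. Their result is qualitative. Uniform estimates strictly below the optimal order are proved in [Q] and [MSTU], which leave the endpoint open. For $p$ near $2$, a uniform estimate for $p$-harmonic functions at the sharp exponent is stated in [S].

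### New results

**Theorem A (the endpoint in the plane).** *If $n=2$ and $p>2$, then $(G_{\alpha_p})$ holds.*

To my knowledge this is new also for $f=0$, and for the stationary equation $-\Delta_p^Nu=f$.

**Theorem B (time regularity).** *Let $n\ge2$, $1<p<\infty$, and*
$$
\beta_0=\frac{(n-p)_+}{n-1},\qquad \theta_*=\beta_0(1-\alpha_H),\qquad \gamma_*=\frac{2+\theta_*}{2+2\theta_*}>\frac34 .
$$
*Then $(T_\gamma)$ holds for every $\gamma<\gamma_*$. In particular, if $p\ge n$ or $n=2$, it holds for every $\gamma<1$.*

If $\alpha_H<1$, then $\gamma_*>(1+\alpha_H)/2$, so Theorem B exceeds the time exponent contained in any valid estimate $(G_\alpha)$. For example, that exponent is at most $(1+\alpha_p)/2$, which tends to $2/3$ as $p\to\infty$. By interpolation, $(G_\alpha)$ and $(T_\gamma)$ also give $Du$ the time exponent $\gamma\alpha/(1+\alpha)$, in place of $\alpha/2$.

Both proofs use the first assertion of the next proposition, which extends the gradient estimate of [LY] to bounded sources by a standard blow-up argument.

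**Proposition C.** *For all $n$ and $p$, $(G_\alpha)$ holds if $\alpha<\alpha_H$ and fails if $\alpha>\alpha_H$. Both $(G_1)$ and $(T_1)$ fail.*

**Corollary D.** *Let $n=2$ and $1<p<\infty$. Then $(G_\alpha)$ holds if and only if $\alpha\le\alpha_p$ and $\alpha<1$, and $(T_\gamma)$ holds if and only if $\gamma<1$.*

For $n\ge3$ I do not settle the endpoint $\alpha=\alpha_H$, nor whether $\gamma_*$ is optimal when it is less than $1$.

There are two main ingredients. The equation for $u_t$ has a singular drift. We remove it by showing that a power of $\psi(|Du|)/(M-u_t)$, for suitable $\psi$, is a subsolution of a drift-free equation (Lemma 3.4). In the plane, we construct a quasiregular map of size $|Dg|^{1/\alpha_p-1}|D^2g|$ from each $p$-harmonic function $g$ (Proposition 6.1). Its value at the origin is invariant under the critical scaling, which lets us iterate without loss in the exponent.

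## 2. Preliminaries

A solution of (1) is *normalized* if $|u|\le1$ and $|f|\le1$. By homogeneity it suffices to treat normalized solutions. Constants $c,C$ depend only on $n$, $p$ and the exponents that have been fixed.

We use the regularized equation
$$
v_t=a_{ij}^\varepsilon(Dv)v_{ij},\qquad a^\varepsilon(\xi)=I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2+\varepsilon^2},\tag{2}
$$
and write $s=(|Dv|^2+\varepsilon^2)^{1/2}$. Its Cauchy–Dirichlet problem on a round cylinder with continuous data has a solution that is continuous on the closure and smooth away from the parabolic boundary [JS, Section 5]. Solutions of (2) will always be smooth.

If $v$ solves (2), so does $\pm v(x_0+rx,t_0+r^2t)/(Mr^2)$. Under this rescaling $|v_t|$ is divided by $M$, while $s$ and $\varepsilon$ are divided by $Mr$.

We use interior Schauder estimates and the following known results.

**(F1)** $(G_{\alpha_0})$ holds for some $\alpha_0(n,p)>0$ [AP, Theorem 1.1 and Section 3].

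The function $V=v+\varepsilon x_{n+1}$ solves $V_t=\Delta_p^NV$ in $n+1$ space variables, and $|DV|=s$. Apply (F1) to $V$, decreasing $\alpha_0$ if necessary. This gives
$$
\sup_{Q_{r/2}}s+r^{\alpha_0}[Dv]_{C^{\alpha_0,\alpha_0/2}(Q_{r/2})}\le C\Big(\frac1r\operatorname*{osc}_{Q_r}v+\varepsilon\Big)\le C\sup_{Q_r}s.\tag{3}
$$
The last inequality holds because the space-time oscillation of $V$ is controlled by its oscillation on time slices [AP, Lemma 2.2].

**(F2)** (Weak Harnack inequality [W], [IS].) Let $(a_{ij})$ have eigenvalues between $\min(1,p-1)$ and $\max(1,p-1)$. There is $q_0>0$ such that, if $w\ge0$ and $w_t\ge a_{ij}w_{ij}$ in $Q_r(x_0,t_0)$, then
$$
\big|\{w\ge\tfrac12\}\cap Q_{r/2}(x_0,t_0-r^2/2)\big|\le Cw(x_0,t_0)^{q_0}r^{n+2}.
$$

**(F3)** Viscosity solutions of a linear uniformly parabolic equation with Hölder coefficients and bounded continuous right-hand side satisfy interior $C^{1+\alpha,(1+\alpha)/2}$ estimates for every $\alpha<1$ [W].

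**(F4)** Viscosity solutions of $\Delta_p^Ng=0$ are $p$-harmonic [JLM].

The next lemma is the quantitative stability argument of [KL] and [LY], with a source term added.

**Lemma 2.1.** *Let $u$ be normalized, $0<\tau\le\frac14$ and $0<\varepsilon\le1$. Let $v$ solve (2) in $B_{1/2}\times(-\tau,0]$ with $v=u$ on the parabolic boundary. Then $|u-v|\le\tau\|f\|_\infty+C\varepsilon^{1/3}$.*

*Proof.* Since $|v|\le1$, we may assume that $\varepsilon$ is small. Let $\mu=\|f\|_\infty+C_2\varepsilon^{1/3}$ and $\lambda>0$. Maximize
$$
\Theta=u(x,t)-v(y,t)-\frac{|x-y|^4}{4\varepsilon}-\mu(t+\tau)+\frac\lambda t
$$
over $|x|\le\frac34$, $|y|\le\frac12$, $-\tau\le t<0$. Write $d=|x-y|$. If $(y,t)$ is on the parabolic boundary, (F1) gives $\Theta\le Cd-d^4/(4\varepsilon)\le C_1\varepsilon^{1/3}$.

Suppose $\max\Theta>C_1\varepsilon^{1/3}$. Then $d^4\le8\varepsilon$ at the maximum point, which is therefore interior. By the theorem of sums [CIL, Theorem 8.3] there are limiting jets $(\sigma_1,\xi,X)$ of $u$ and $(\sigma_2,\xi,Y)$ of $v$ with $\sigma_1-\sigma_2>\mu$, $|\xi|=d^3/\varepsilon$, and
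$$
X\zeta\cdot\zeta-Y\zeta'\cdot\zeta'\le C\varepsilon^{-1}d^2|\zeta-\zeta'|^2\quad\text{for all }\zeta,\zeta'.
$$
If $d=0$, then $X\le0\le Y$, and the equations give $\mu<\|f\|_\infty$, which is false. If $d>0$, take for $\zeta,\zeta'$ corresponding columns of $a^0(\xi)^{1/2}$ and $a^\varepsilon(\xi)^{1/2}$, and sum. Since
$$
|a^0(\xi)^{1/2}-a^\varepsilon(\xi)^{1/2}|\le\frac{C\varepsilon^2}{\varepsilon^2+|\xi|^2}\le C\Big(\frac\varepsilon{|\xi|}\Big)^{1/3}=\frac{C\varepsilon^{2/3}}d,
$$
we obtain $\mu<\|f\|_\infty+C\varepsilon^{1/3}$. This is false for large $C_2$.

Thus $\Theta\le C_1\varepsilon^{1/3}$. Set $x=y$, let $\lambda\to0$, and repeat with $-u,-v$. ∎

We also need a standard point-selection argument.

**Lemma 2.2.** *Let $P_0=(x_0,t_0)$, let $J\ge1$ be an integer, and let $E=B_{Jr}(x_0)\times(t_0-Jr^2,t_0]$. Suppose $F(P_0)>0$ and $F\le(1+\eta)^JF(P_0)$ in $E$. Then there is $P$ with $Q_r(P)\subset E$, $F(P)\ge F(P_0)$, and $F\le(1+\eta)F(P)$ in $Q_r(P)$.*

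*Proof.* Otherwise choose successively $P_{j+1}\in Q_r(P_j)$ with $F(P_{j+1})>(1+\eta)F(P_j)$. The point $P_J\in E$ violates the hypothesis. ∎

## 3. The time derivative of regularized solutions

Let $v$ solve (2). In $\mathbb R^{n+1}$ put
$$
z=v_t,\quad \nu=DV/s,\quad X=D^2V,\quad \Pi=I-\nu\otimes\nu,\quad A=I+(p-2)\nu\otimes\nu .
$$
The linearized operator is
$$
\mathcal L\phi=A_{ij}\phi_{ij}+b\cdot D\phi-\phi_t,\qquad b=2(p-2)s^{-1}\Pi X\nu .
$$
On functions independent of $x_{n+1}$, its second-order part is $a_{ij}\phi_{ij}$, where $a=a^\varepsilon(Dv)$. Differentiating the equation gives $\mathcal Lz=0$ and $\mathcal LV_k=0$. Also $|b|\le C|X|/s$, $|Ds|\le|X|$ and $|z|\le C|X|$.

For a smooth function $\psi$, the chain rule gives
$$
\mathcal L[\psi(s)]=\psi''(s)N+\frac{\psi'(s)}sT,\tag{4}
$$
where $N=AX\nu\cdot X\nu$ and $T=\operatorname{tr}(\Pi XAX)$. With $X_{\nu\nu}=X\nu\cdot\nu$ and $Y=\Pi X\Pi$, we have
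$$
N=(p-1)X_{\nu\nu}^2+|\Pi X\nu|^2,\qquad T=(p-1)|\Pi X\nu|^2+|Y|^2,\qquad z=(p-1)X_{\nu\nu}+\operatorname{tr}Y .
$$
In particular $N,T\ge0$ and $N+T\ge c|X|^2$.

### 3.1. Small gradients

The function $s\log(s/\varepsilon)$ was introduced for this equation by Lee and Yun [LY], and Corollary 3.2 is essentially their logarithmic estimate. We need a version in which the deficit $1-z$ is only multiplied by a constant.

**Lemma 3.1.** *Let $0<\kappa\le\frac18$. Suppose $z\le1$ in $Q_1$ and $z(0,0)\ge1-\kappa$. Then at some point of $\overline{Q_{1/2}}$,*
$$
z\ge1-3\kappa\qquad\text{and}\qquad s\log(es/\varepsilon)\ge c(n,p).
$$

*Proof.* Let $\Psi=s\log(es/\varepsilon)\ge s$ and $\phi=12(|x|^2-t)$. By (4), $\mathcal L\Psi\ge c|X|^2/s$, while $\mathcal L\phi\le C+C|X|/s$. Where $z\ge\frac12$ we have $|X|\ge c$. Hence there is $K=K(n,p)\ge1$ such that
$$
\mathcal L(K\Psi-\phi)>0\quad\text{wherever }z\ge\tfrac12\text{ and }s\le1 .
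$$
Suppose $K\Psi\le1$ on $E=\overline{Q_{1/2}}\cap\{z\ge1-3\kappa\}$. Then $W=(z-1)/\kappa+K\Psi-\phi$ satisfies $\mathcal LW>0$ on $E$.

Since $W(0,0)\ge-1$, a maximum point of $W$ on $E$ has $z\ge1-2\kappa$ and $\phi\le2$. So $E$ contains a backward cylinder with vertex at that point, and $\mathcal LW\le0$ there. This is a contradiction. ∎

**Corollary 3.2.** *If $s\le S$ in $Q_r$, then $|v_t|\le Cr^{-1}S\log(eS/\varepsilon)$ in $Q_{r/2}$.*

*Proof.* Take $r=1$ and $d=\frac34-\max(|x|,|t|^{1/2})$. Let $P$ maximize $d|z|$ on $\overline{Q_{3/4}}$; we may assume that the maximum is positive. With $\rho=d(P)/8$, we have $|z|\le M:=\frac87|z(P)|$ in $Q_\rho(P)$. Lemma 3.1, rescaled and with $\kappa=\frac18$, gives $M\rho\le CS\log(eS/\varepsilon)$. ∎

### 3.2. Points where the gradient is almost maximal

For a cylinder $Q$ write
$$
\delta(v;Q)=\sup\{|v(x,t)-v(x,t')|:(x,t),(x,t')\in Q\}.
$$

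**Lemma 3.3.** *There is $c_0(n,p)>0$ such that, if $s\le2s(P)$ in $Q_r(P)$, then $|v_t|\le Cr^{-2}\delta(v;Q_r(P))$ in $Q_{c_0r}(P)$.*

*Proof.* By scaling take $P=(0,0)$, $r=1$ and $s(P)=1$. Write $\delta=\delta(v;Q_1)$. By (3), $|Dv-Dv(P)|\le\frac12$ in $Q_{8c_0}$ for small $c_0$. On the ball $|\xi-Dv(P)|\le\frac12$, the derivatives of $a^\varepsilon$ are bounded independently of $\varepsilon$. Thus (3) and Schauder estimates bound $D^2v$ in $C^{\alpha_0,\alpha_0/2}(Q_{4c_0})$.

For $0<k\le c_0^2$, the difference $w=v(x,t)-v(x,t-k)$ therefore solves an equation $w_t=a_{ij}w_{ij}+\tilde b\cdot Dw$ in $Q_{2c_0}$, with coefficients uniformly bounded in Hölder norm. Since $|w|\le\delta$, Schauder estimates give
$$
|v_t(x,t)-v_t(x,t-k)|\le C\delta\quad\text{in }Q_{c_0}.
$$
Integrating over $0<k<c_0^2$ yields $|v_t|\le C\delta$. ∎

### 3.3. Removing the drift

Fix $\beta\in(\beta_0,1)$, so that $1-\beta<\frac{p-1}{n-1}$. There are $\varepsilon_0\in(0,1)$ and $c,C>0$ such that
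$$
T-(1-\beta)N\ge c|X|^2-Cz^2\qquad\text{wherever }\varepsilon\le\varepsilon_0s.\tag{5}
$$
This is a perturbed form of the refined Kato inequality for $p$-harmonic functions; compare [DPZZ].

To prove (5), regard it as an algebraic statement about unit vectors $\nu$ with $|\nu_{n+1}|\le\varepsilon_0$ and symmetric matrices $X$ with $Xe_{n+1}=0$. If it failed for all choices of constants, compactness would give such a pair with
$$
|X|=1,\qquad \nu_{n+1}=0,\qquad z=0,\qquad T\le(1-\beta)N.
$$
Then $Y$ annihilates $\nu$ and $e_{n+1}$, so
$$
|Y|^2\ge\frac{(\operatorname{tr}Y)^2}{n-1}=\frac{(p-1)^2}{n-1}X_{\nu\nu}^2 .
$$
Hence $T\ge\frac{p-1}{n-1}N$. This forces $N=T=0$, contradicting $|X|=1$.

Choose a smooth function $0\le\chi\le1$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Define
$$
\psi(0)=0,\qquad \psi'(s)=2s\exp\Big(-(2-\beta)\int_0^s\chi(\sigma)\frac{d\sigma}\sigma\Big).
$$
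Then $\psi(s)=s^2$ for $s\le1$, and for all $s>0$,
$$
\psi\le Cs^\beta,\qquad c\psi\le s\psi'\le C\psi,\qquad s\psi''\ge-(1-\beta)\psi' .
$$

**Lemma 3.4.** *Suppose $\varepsilon\le\varepsilon_0$ and $|z|\le1$. For $\kappa>0$ let $y=1+\kappa-z$ and $F=\psi(s)/y$. There are $C_1,k\ge1$, depending only on $n,p,\beta$, such that $H=(e^{-C_1t}F)^k$ satisfies $H_t\le a_{ij}H_{ij}$.*

*Proof.* Use (4), together with (5) where $s\ge1$. In both ranges of $s$ we get
$$
\frac{\mathcal L\psi}{\psi}\ge c\frac{|X|^2}{s^2}-C .
$$
Let $\phi=\log F$. Since $\mathcal Ly=0$ and $D\log y=D\log\psi-D\phi$,
$$
\mathcal L\phi=\frac{\mathcal L\psi}{\psi}+aD\phi\cdot D\phi-2\,aD\phi\cdot D\log\psi .
$$
Both $|D\log\psi|$ and $|b|$ are at most $C|X|/s$. By Young's inequality,
$$
a_{ij}\phi_{ij}-\phi_t\ge c\frac{|X|^2}{s^2}-C-C|D\phi|\frac{|X|}s\ge-C_1-C_1|D\phi|^2 .
$$
The claim follows once $k\min(1,p-1)\ge C_1$. ∎

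The next proposition is the key estimate for Theorem B. If $v$ oscillates little in time, then $|v_t|$ stays a definite distance below its upper bound.

**Proposition 3.5.** *There are $c_*\in(0,\frac18]$ and $C_*$, depending only on $n,p,\beta$, with the following property. Let $v$ solve (2) in $Q_1$ with $\varepsilon\le\varepsilon_0$. Let $S\ge1$ and $\Lambda\ge\log(eS/\varepsilon)$. Suppose*
$$
|v_t|\le1\ \text{ and }\ s\le S\ \text{ in }Q_1,\qquad \delta(v;Q_1)\le c_*\Lambda^{-C_*}.
$$
*Then $|v_t(0,0)|<1-c_*\Lambda^{-2}S^{-\beta}$.*

*Proof.* Put $\kappa=c_*\Lambda^{-2}S^{-\beta}$. If the conclusion fails, we may assume $z(0,0)\ge1-\kappa$. Let $y,F,H$ be as in Lemma 3.4. The constants $c,C$ below do not depend on $c_*$ or $C_*$.

*Step 1: a point where $H$ is large and almost maximal.* Lemma 3.1 gives $P_1\in\overline{Q_{1/2}}$ with $y(P_1)\le4\kappa$ and $s(P_1)\ge c/\Lambda$. Thus
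$$
F(P_1)\ge c\Lambda^{-2}\kappa^{-1}=cS^\beta/c_* .\tag{6}
$$
Also $F\le CS^\beta/\kappa$ everywhere. Since $\Lambda\ge1+\log S$, it follows that $H\le e^{C\Lambda}H(P_1)$ in $Q_1$.

Let $\eta\in(0,1)$, to be chosen. Apply Lemma 2.2 to $H$ at $P_1$, with $J=\lceil C\Lambda/\eta\rceil$ and radius $\rho=1/(4J)$. We obtain $P_2=(x_2,t_2)$ with $H(P_2)\ge H(P_1)$ and $H\le(1+\eta)H(P_2)$ in $Q_\rho(P_2)\subset Q_1$.

Let $Q^-=Q_{\rho/2}(x_2,t_2-\rho^2/2)$. Applying (F2) to $1+\eta-H/H(P_2)$ gives
$$
\big|\{H\le\tfrac12H(P_2)\}\cap Q^-\big|\le C\eta^{q_0}\rho^{n+2}.\tag{7}
$$

*Step 2: a cylinder where $z$ is small.* Recall that $\varepsilon\le s\le S$. Apply Lemma 2.2 to $s$ at the vertex of $Q^-$, with growth factor $2$, with $J'=\lceil2\Lambda\rceil$ steps, and with radius $\rho'=\rho/(2J')$. We obtain $Q_{\rho'}(P_3)\subset Q^-$ on which $s\le2s(P_3)$. By Lemma 3.3,
$$
|z|\le C(\rho')^{-2}\delta(v;Q_1)\quad\text{in }Q':=Q_{c_0\rho'}(P_3).
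$$
Moreover $|Q'|\ge c\Lambda^{-n-2}\rho^{n+2}$.

Choose $\eta=c\Lambda^{-(n+2)/q_0}$, with $c$ so small that the right side of (7) is less than $|Q'|$. Then $\rho'\ge c\Lambda^{-2-(n+2)/q_0}$. Take $C_*=4+2(n+2)/q_0$. If $c_*$ is small, then $|z|\le\frac12$ in $Q'$.

*Step 3: conclusion.* By (7) there is $P_4\in Q'$ with $H(P_4)>\frac12H(P_1)$. Since $y(P_4)\ge\frac12$,
$$
F(P_1)\le CF(P_4)\le CS^\beta .
$$
This contradicts (6) if $c_*$ is small. ∎

## 4. Proof of Proposition C

Write $\omega_u(r)=\sup_{Q_r}|u-u(0,0)|$. We separate small and large gradients, as in [ATU] and [APR].

**Lemma 4.1.** *Let $0<\alpha<1$. Suppose that all normalized solutions satisfy*
$$
\omega_u(r)\le Cr^{1+\alpha}\qquad\text{whenever }0<r\le1\text{ and }|Du(0,0)|\le r^\alpha.\tag{8}
$$
*Then $(G_\alpha)$ holds.*

*Proof.* Let $q=Du(0,0)$, so that $|q|\le C$ by (F1). Let $r_0=\min(1,|q|^{1/\alpha})$. For $r\ge r_0$ we have
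$$
\sup_{Q_r}|u-u(0,0)-q\cdot x|\le Cr^{1+\alpha}.\tag{9}
$$
If $r_0>0$, consider $U=r_0^{-1-\alpha}\big(u(r_0x,r_0^2t)-u(0,0)\big)$. It is bounded by $C$ in $Q_1$, its source is bounded by $1$, and $|DU(0,0)|\ge1$. By (F1), $|DU|\ge\frac12$ in some $Q_c$. There $U$ solves a linear equation with uniformly Hölder coefficients $a^0(DU)$. By (F3), estimate (9) also holds for $r<r_0$.

By translation and scaling, (9) holds at every point of $Q_{3/4}$. This gives $(G_\alpha)$ by the pointwise characterization of Hölder spaces; see [AP, Lemma A.1]. ∎

**The estimate for $\alpha<\alpha_H$.** First let $u$ be normalized with $f=0$. Lemma 2.1 with $\tau=\frac14$ and $\varepsilon=|t-t'|^3$, together with (3) and Corollary 3.2, gives, as in [LY],
$$
|u(x,t)-u(x,t')|\le C|t-t'|\log\frac1{|t-t'|}\quad\text{in }Q_{1/8}.\tag{10}
$$

Now suppose that (8) fails for some $\alpha<\alpha_H$. Then there are normalized solutions $u_k$ and radii $\rho_k>0$ with $|Du_k(0,0)|\le\rho_k^\alpha$ and
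$$
L_k=\max_{\rho_k\le r\le1}r^{-1-\alpha}\omega_{u_k}(r)\to\infty .
$$
The maxima are attained at radii $r_k\to0$. The functions
$$
U_k=\frac{u_k(r_kx,r_k^2t)-u_k(0,0)}{L_kr_k^{1+\alpha}}
$$
satisfy $\sup_{Q_R}|U_k|\le R^{1+\alpha}$ for $1\le R\le1/r_k$, with equality at $R=1$. Their sources and their gradients at the origin are bounded by $1/L_k$.

By (F1), a subsequence converges locally uniformly, with gradients, to a solution $U$ of the homogeneous equation in $\mathbb R^n\times(-\infty,0]$. It satisfies $U(0,0)=0$, $DU(0,0)=0$ and $\sup_{Q_1}|U|=1$.

Apply (10) to $R^{-1-\alpha}U(Rx,R^2t)$ and let $R\to\infty$. Since $\alpha<1$, $U$ is independent of $t$, and so it is $p$-harmonic by (F4). For $\alpha<\alpha'<\alpha_H$ we get $[DU]_{C^{\alpha'}(B_{R/2})}\le CR^{\alpha-\alpha'}\to0$. Thus $U\equiv0$, a contradiction.

**Sharpness.** Since $p$-harmonic functions solve (1), $(G_\alpha)$ fails for $\alpha>\alpha_H$. For the exponent $1$, take a small $\eta\ge0$ and put
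$$
\varrho=x_1^4+t^2+\eta,\qquad u_\eta=x_1+\big(x_1^2+2(p-1)t\big)\log\log(1/\varrho).
$$
In a fixed small cylinder $\partial_1u_\eta\ge\frac12$, so $\Delta_p^Nu_\eta=(p-1)\partial_{11}u_\eta$. The polynomial factor is annihilated by $\partial_t-(p-1)\partial_{11}$. Differentiation then shows that the source satisfies $|f_\eta|\le C/\log(1/\varrho)$.

Hence $u_\eta$ and $f_\eta$ converge uniformly as $\eta\to0$, and $u_0$ is a viscosity solution with bounded continuous source. Neither $u_0(0,\cdot)$ nor $Du_0(\cdot,0)$ is Lipschitz at $0$. ∎

## 5. Proof of Theorem B

Let $\gamma$ be the supremum of the exponents for which the time estimate holds. By (F1), $\gamma>\frac12$. Suppose $\gamma<\gamma_*$, that is, $\theta_*(\gamma-\frac12)<1-\gamma$.

Choose $\alpha\in(0,\alpha_H)$, $\beta\in(\beta_0,1)$ and $\mu>0$ so that $\theta=\beta(1-\alpha)$ satisfies
$$
\theta(\gamma-\tfrac12)<1-\gamma-3\mu .\tag{11}
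$$
Put $\sigma=\mu(1-\gamma)/2$. Both $(G_\alpha)$ and $(T_{\gamma-\sigma})$ hold. We shall prove $(T_{\gamma+\sigma})$, which is a contradiction.

Let $u$ be normalized and $q=Du(0,0)$. For small $h>0$ set
$$
\tau=h^{\gamma+\sigma},\qquad M=\tau/h,\qquad r=h^{1/2-\mu},\qquad \ell=h^{\gamma-1/2},\qquad \varepsilon=h^3 .
$$
Then $h\ll r^2\ll\tau\ll\ell^2\ll1$, where each ratio is a positive power of $h$. Also $M\ge1$ and $Mr\ge\ell$. All smallness conditions on $h$ will be independent of $u$.

Let $v$ be given by Lemma 2.1 on $B_{1/2}\times(-2\tau,0]$, so that $|u-v|\le C\tau$. We claim that
$$
|v_t|\le M\quad\text{in }Q_{\sqrt h}.\tag{12}
$$
This gives $|u(0,0)-u(0,-h)|\le C\tau+Mh\le Ch^{\gamma+\sigma}$. Translation and scaling then give $(T_{\gamma+\sigma})$.

**Preliminary bounds.** Let $\mathcal D=B_\ell\times(-\tau,0]$ and $P\in\mathcal D$. By $(G_\alpha)$, the oscillation of $v$ on $Q_{\sqrt\tau}(P)$ is at most $C\sqrt\tau(|q|+\ell^\alpha)$. By (3), on $Q_{\sqrt\tau/2}(P)$,
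$$
s+\tau^{\alpha_0/2}[Dv]_{C^{\alpha_0,\alpha_0/2}}\le C(|q|+\ell^\alpha).\tag{13}
$$
Corollary 3.2 then gives the rough bound
$$
|v_t|\le C\tau^{-1/2}\log(1/h)\le1/h\quad\text{in }\mathcal D.\tag{14}
$$
If $Q_r(P)\subset\mathcal D$, then $(T_{\gamma-\sigma})$ gives
$$
\frac{\delta(v;Q_r(P))}{Mr^2}\le C\,\frac{r^{2(\gamma-\sigma)}+\tau}{Mr^2}=C\big(h^{2\mu(1-\gamma+\sigma)-2\sigma}+h^{2\mu}\big)\le Ch^{2\sigma}.\tag{15}
$$

**Case 1: $|q|\ge K\ell^\alpha$, where $K$ is a large constant.** In $Q_{\sqrt\tau}$ we have
$$
|v-u(0,0)-q\cdot x|\le C\sqrt\tau\,\ell^\alpha\le CK^{-1}\sqrt\tau\,|q| .
$$
Interpolating with (13), we can fix $K$ so that $|Dv-q|\le|q|/10$ in $Q_{\sqrt\tau/4}$. Then $s\le2s(0,0)$ in $Q_r$. Lemma 3.3 and (15) give $|v_t|\le Ch^{2\sigma}M\le M$ in $Q_{c_0r}\supset Q_{\sqrt h}$.

**Case 2: $|q|<K\ell^\alpha$.** By (13), $s\le C_2\ell^\alpha$ in $\mathcal D$, with $C_2\ge1$. Put
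$$
S=C_2\ell^{\alpha-1},\qquad \Lambda=6\log(1/h),\qquad \kappa=c_*\Lambda^{-2}S^{-\beta},\qquad J=\lceil\Lambda/\kappa\rceil .
$$
Then $(1+\kappa)^J\ge1/h$ and $J\le C\Lambda^3h^{-\theta(\gamma-1/2)}$. Since $r/\ell=h^{1-\gamma-\mu}$ and $r^2/\tau=h^{1-\gamma-2\mu-\sigma}$, condition (11) gives
$$
Jr\le\ell/2\qquad\text{and}\qquad Jr^2\le\tau/2
$$
for small $h$.

Suppose $|v_t(P_0)|>M$ at some $P_0\in Q_{\sqrt h}$. By (14) and Lemma 2.2 there is $P=(x_P,t_P)$ with $Q_r(P)\subset\mathcal D$ and
$$
\sup_{Q_r(P)}|v_t|\le M':=(1+\kappa)|v_t(P)|,\qquad M\le M'\le2/h .
$$
Let $\hat v=v(x_P+rx,t_P+r^2t)/(M'r^2)$. Then $|\hat v_t|\le1$ in $Q_1$, and $\hat s\le S$ because $M'r\ge\ell$. Its regularization parameter $\hat\varepsilon$ lies in $[h^4/2,h^2]$. So $\hat\varepsilon\le\varepsilon_0$ and $\log(eS/\hat\varepsilon)\le\Lambda$ for small $h$. By (15),
$$
\delta(\hat v;Q_1)\le Ch^{2\sigma}\le c_*\Lambda^{-C_*}.
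$$
Proposition 3.5 now gives $(1+\kappa)^{-1}=|\hat v_t(0,0)|<1-\kappa$, which is impossible.

This proves (12), and hence the time estimate for all exponents below $\gamma_*$. If $p\ge n$, then $\beta_0=0$ and $\gamma_*=1$. If $n=2$ and $p<2$, then $\alpha_H=1$ by Corollary 6.2 below, and again $\gamma_*=1$. ∎

## 6. A quasiregular map for planar $p$-harmonic functions

This section is independent of the preceding ones. A planar map $\Phi\in W^{1,2}_{\rm loc}$ is quasiregular if $|D\Phi|^2\le K_0\det D\Phi$ almost everywhere, for some constant $K_0$. We use the following facts.

* For a quasiregular map and $r<R$,
$$
\|D\Phi\|_{L^2(B_r)}+\|\Phi\|_{C^\vartheta(B_r)}\le C\|\Phi\|_{L^2(B_R)},
$$
with $\vartheta=\vartheta(K_0)\in(0,1)$ and $C=C(K_0,r,R)$. Isolated singularities of bounded quasiregular maps are removable [AIM].
* If $g$ is a nonconstant planar $p$-harmonic function, then $g_{x_1}-ig_{x_2}$ is quasiregular with $K_0=K_0(p)$. The critical points of $g$ are isolated, and $g$ is smooth away from them [BI], [M].
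* If $p>2$, then $g\in C^{1,\alpha_p}_{\rm loc}$, and the exponent is optimal [IM]. We use this only qualitatively.

Let $p>2$. Put $\alpha=\alpha_p$, $m=1/\alpha\in(1,3)$ and $K=p-1$. Then $m^2+pm=3(p-1)$, or equivalently $(m+1)(m+K)=4K$. So there is $\lambda>0$ with
$$
2\lambda=m+K,\qquad \lambda(m+1)=2K.\tag{16}
$$
At a noncritical point write $Dg=|Dg|\nu$, with $\nu=(\cos\varphi,\sin\varphi)$ and $\nu^\perp=(-\sin\varphi,\cos\varphi)$. By the equation, the Hessian in the frame $(\nu,\nu^\perp)$ has the form
$$
\begin{pmatrix}a&b\\ b&-Ka\end{pmatrix}.
$$
Define
$$
\Phi_g=|Dg|^{m-1}e^{-2i\varphi}\,\frac{Ka^2+b^2}{a+ib/\lambda},\tag{17}
$$
with $\Phi_g=0$ where $a=b=0$. For constant $g$ set $\Phi_g\equiv0$.

Expression (17) is a locally Lipschitz function of $(Dg,D^2g)$ for $Dg\ne0$. It is positively homogeneous of degree $m-1$ in $Dg$ and of degree $1$ in $D^2g$. Moreover,
$$
c|Dg|^{m-1}|D^2g|\le|\Phi_g|\le C|Dg|^{m-1}|D^2g|,\tag{18}
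$$
$$
\Phi_{\mu g(\rho\,\cdot)}(x)=\mu^m\rho^{m+1}\Phi_g(\rho x)\qquad(\mu,\rho>0).\tag{19}
$$
The factor in (19) equals $1$ for the critical scaling $\mu=\rho^{-1-\alpha}$.

**Proposition 6.1.** *If $g$ is bounded and $p$-harmonic in $B_1\subset\mathbb R^2$, then $\Phi_g$ extends to a quasiregular map of $B_1$, with distortion depending only on $p$. For some $\vartheta=\vartheta(p)\in(0,1)$,*
$$
\|\Phi_g\|_{C^\vartheta(B_{1/2})}\le C\|g\|_{L^\infty(B_1)}^m .\tag{20}
$$

*Proof.* We use hodograph coordinates, as in [IM]. Work near a point where $Dg\ne0$ and $D^2g\ne0$, and let $l=\log|Dg|$. In the frame $(\nu,\nu^\perp)$, the differential of $x\mapsto(l,\varphi)$ is $|Dg|^{-1}$ times the Hessian matrix above. So this map is an orientation-reversing local diffeomorphism with bounded distortion.

Put
$$
(A,B)=\frac{|Dg|}{Ka^2+b^2}\,(a,b).
$$
Inverting the differential gives
$$
d(x_1+ix_2)=e^{i\varphi}\big[(KA+iB)\,dl+(B-iA)\,d\varphi\big].
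$$
This form is closed, which means that
$$
B_l+B=KA_\varphi,\qquad A_l+KA=-B_\varphi .\tag{21}
$$

We have $\Phi_g=e^{ml-2i\varphi}/(A+iB/\lambda)$. Write locally $\Phi_g=e^{-w_1+iw_2}$ with $w_1,w_2$ real, and set $E=e^{ml+w_1}$ and $\chi=2\varphi+w_2$. Then $A=E\cos\chi$ and $B=-\lambda E\sin\chi$. With $\nabla=(\partial_l,\partial_\varphi)$, define
$$
\xi=\cos\chi\,\nabla w_1-\sin\chi\,\nabla w_2,\qquad \zeta=\sin\chi\,\nabla w_1+\cos\chi\,\nabla w_2 .
$$
Differentiating,
$$
\nabla A=E\big[(m\cos\chi,-2\sin\chi)+\xi\big],\qquad \nabla B=-\lambda E\big[(m\sin\chi,2\cos\chi)+\zeta\big].
$$
Insert these formulas in (21). By (16), all terms not involving $\xi$ or $\zeta$ cancel, leaving
$$
K\xi_2=-\lambda\zeta_1,\qquad \xi_1=\lambda\zeta_2 .
$$
Therefore
$$
\det(\nabla w_1,\nabla w_2)=\xi_1\zeta_2-\xi_2\zeta_1=\lambda\Big(\zeta_2^2+\frac{\zeta_1^2}K\Big)\ge c\big(|\nabla w_1|^2+|\nabla w_2|^2\big).
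$$
The map $(w_1,w_2)\mapsto e^{-w_1+iw_2}$ is anticonformal. Composing the three maps, we obtain $|D\Phi_g|^2\le C\det D\Phi_g$ wherever $Dg\neq0$ and $\Phi_g\neq0$.

On $\{Dg\ne0\}$ the map $\Phi_g$ is locally Lipschitz, and its differential vanishes almost everywhere on its zero set. Thus $\Phi_g$ is quasiregular on $\{Dg\ne0\}$.

Near a critical point, $Dg$ is $\alpha$-Hölder with a constant that may depend on $g$. Let $x$ be a nearby noncritical point. On a ball about $x$ of radius $c_g|Dg(x)|^m$ we have $|Dg-Dg(x)|\le|Dg(x)|/2$. Schauder estimates on this ball give $|D^2g(x)|\le C_g|Dg(x)|^{1-m}$. By (18), $\Phi_g$ is bounded near the critical point, so the singularity is removable.

Finally, suppose $|g|\le1$. The interior gradient bound and the quasiregularity of the complex gradient give
$$
\|Dg\|_{L^\infty(B_{3/4})}+\|D^2g\|_{L^2(B_{3/4})}\le C(p).
$$
Since $m>1$, (18) gives $\|\Phi_g\|_{L^2(B_{3/4})}\le C(p)$. The Hölder estimate for quasiregular maps proves (20). ∎

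**Corollary 6.2.** *For $p>2$, $g$ as above and $0<\rho\le\frac12$,*
$$
[Dg]_{C^\alpha(B_\rho)}\le C_0\big(|\Phi_g(0)|^\alpha+\rho^{\vartheta\alpha}\|g\|_{L^\infty(B_1)}\big)\le C\|g\|_{L^\infty(B_1)},\tag{22}
$$
*where $C_0$ and $C$ depend only on $p$. For every $p>1$, $\alpha_H(2,p)=\min(1,\alpha_p)$.*

*Proof.* The continuous map $G=|Dg|^{m-1}Dg$ satisfies $|DG|\le C|\Phi_g|$ outside a discrete set. Also $|Dg(x)-Dg(y)|\le C|G(x)-G(y)|^{1/m}$. Together with (20), this proves (22). The optimality in [IM] then gives $\alpha_H=\alpha_p$ for $p>2$.

The case $p=2$ is classical. The case $p<2$ is contained in [MSTU], and also follows by duality. Indeed, the conjugate function defined by $D\tilde g=|Dg|^{p-2}(Dg)^\perp$ is $p'$-harmonic, with $p'=p/(p-1)>2$. The Lipschitz bound for its map $G$ is a uniform Lipschitz bound for $|Dg|^{k-1}Dg$, where $k=(p-1)/\alpha_{p'}$. Since $k^2+pk=3(p-1)$ and $p<2$, we have $k<1$. So $Dg$ satisfies a uniform interior Lipschitz estimate. ∎

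**Lemma 6.3.** *Let $p>2$. Let $g,\tilde g$ be $p$-harmonic in $B_1\subset\mathbb R^2$ and bounded by $1$. With $d=\|g-\tilde g\|_{L^\infty(B_1)}$,*
$$
\big||\Phi_g(0)|-|\Phi_{\tilde g}(0)|\big|\le Cd^{\vartheta/30}.
$$

*Proof.* By (20) we may assume that $d>0$ is small. Put $\rho=d^{1/30}$. By symmetry it suffices to prove $|\Phi_g(0)|\le|\Phi_{\tilde g}(0)|+C\rho^\vartheta$. We may assume $|\Phi_g(0)|\ge\rho$.

By (19) and (20), $|\Phi_g(0)|\le C\rho^{-1}\sup_{B_\rho}|Dg|^m$. So there is $x\in\overline{B_\rho}$ with $|Dg(x)|\ge c\rho^{2\alpha}$. By (22), interpolation and $\alpha>\frac13$,
$$
|Dg(x)-D\tilde g(x)|\le Cd^{\alpha/(1+\alpha)}\le C\rho^5 .
$$
By (22) again, both gradients have modulus at least $c\rho^{2\alpha}$ on a ball $B_{c\rho^2}(x)$. Apply scaled Schauder estimates to the equation and to its derivative. On a ball of comparable radius they give
$$
|D^2g|+|D^2\tilde g|\le C\rho^{-2},\qquad |D^3g|+|D^3\tilde g|\le C\rho^{-4}.
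$$
Interpolation at the length scale $\rho^{10}$ yields
$$
|D^2(g-\tilde g)(x)|\le C(d\rho^{-20}+\rho^{10}\rho^{-4})\le C\rho^6.
$$
By the homogeneity and Lipschitz continuity of (17),
$$
|\Phi_g(x)-\Phi_{\tilde g}(x)|\le C\rho^6+C\rho^{-2\alpha}\rho^{-2}\rho^5\le C\rho .
$$
Use (20) to pass from $x$ to $0$. ∎

## 7. Proof of Theorem A

Let $n=2$, $p>2$, $\alpha=\alpha_p$ and $m=1/\alpha$. Let $u$ be normalized. Call $r\in(0,1]$ *admissible* if $|Du(0,0)|\le r^\alpha$. The admissible radii form an interval with right endpoint $1$, unless there are none. By Lemma 4.1 we must show that $\omega_u(r)\le Cr^{1+\alpha}$ for admissible $r$.

Set
$$
\mu=\frac{(1-\alpha)^2}5,\qquad \sigma=\frac\mu{2(p-1)},\qquad \eta=\frac{\alpha\sigma\vartheta}{60},\qquad U_r(x)=\frac{u(rx,0)-u(0,0)}{r^{1+\alpha}} .
$$
By Proposition C and Corollary 6.2, $(G_{\alpha-\eta})$ holds. For admissible $r\le\frac12$ it gives
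$$
\omega_u(r)\le Cr^{1+\alpha-\eta},\qquad \|U_r\|_{C^{1,\alpha/2}(B_1)}\le Cr^{-\eta}.\tag{23}
$$

**Step 1: approximation with a power rate.** We claim that there is $r_*=r_*(p)>0$ with the following property. For each admissible $r\le r_*$ there is a $p$-harmonic function $g_r$ in $B_1$ such that
$$
\|U_r-g_r\|_{L^\infty(B_1)}\le Cr^\sigma,\qquad \|g_r\|_{L^\infty(B_1)}\le Cr^{-\eta},\qquad |Dg_r(0)|\le C.\tag{24}
$$

Let $R=r^{(3+\alpha)/4}$, and choose $r_*$ so that $8r\le R\le\frac12$. Let $v$ be given by Lemma 2.1 with $\tau=R^2$ and $\varepsilon=R^6$. Then
$$
|u-v|\le CR^2=Cr^{1+\alpha}r^{(1-\alpha)/2}.\tag{25}
$$
Apply (23) and (3) at the radii $R$ and $2r$. They give $s\le CR^{\alpha-\eta}$ in $Q_{R/2}$ and $s\le Cr^{\alpha-\eta}$ in $Q_r$. By Corollary 3.2,
$$
|v_t|\le CR^{\alpha-\eta-1}\log(1/r)\quad\text{in }Q_{R/4}.
$$

In $B_1$ put
$$
w(x)=\frac{v(rx,0)-u(0,0)}{r^{1+\alpha-\eta}},\qquad \tilde\varepsilon=\varepsilon r^{\eta-\alpha}\le r,\qquad \tilde s=(|Dw|^2+\tilde\varepsilon^2)^{1/2}\le C .
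$$
By (2), and since $p>2$,
$$
|\operatorname{div}(\tilde s^{p-2}Dw)|=\tilde s^{p-2}r^{1-\alpha+\eta}|v_t(rx,0)|\le C(r/R)^{1-\alpha}\log(1/r)\le Cr^\mu .
$$
Also $\big|\tilde s^{p-2}Dw-|Dw|^{p-2}Dw\big|\le\tilde s^{p-1}-|Dw|^{p-1}\le Cr$.

Let $g$ be the $p$-harmonic function with $g-w\in W_0^{1,p}(B_1)$. Test both equations with $w-g$. Monotonicity and Poincaré's inequality give
$$
\|D(w-g)\|_{L^p}^p\le Cr^\mu\|D(w-g)\|_{L^p}.
$$
Since $p>2=n$, Morrey's inequality yields $\|w-g\|_\infty\le Cr^{2\sigma}$.

Set $g_r=r^{-\eta}g$. The first two bounds in (24) follow from (25), (23) and $\eta\le\sigma$. By (22) and (23), $[D(U_r-g_r)]_{C^{\alpha/2}(B_{1/2})}\le Cr^{-\eta}$. Interpolation at the length scale $r^\sigma/2$ gives
$$
|D(U_r-g_r)(0)|\le C\big(1+r^{\sigma\alpha/2-\eta}\big)\le C .
$$
Since $|DU_r(0)|\le1$, this proves (24).

**Step 2: the invariant stays bounded.** Fix $\rho\in(0,\frac12]$ with $C_0\rho^{\vartheta\alpha}\le\frac12$, where $C_0$ is the constant in (22). Let $r_k=\rho^kr_*$. As long as $r_k$ is admissible, put
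$$
g_k=g_{r_k},\qquad \pi_k=|\Phi_{g_k}(0)|,\qquad A_k=\|U_{r_k}\|_{L^\infty(B_1)} .
$$
Suppose $r_{k+1}$ is admissible. We have $U_{r_{k+1}}=\rho^{-1-\alpha}U_{r_k}(\rho\,\cdot)$. So by (24), the functions $g_{k+1}$ and $\hat g_k=\rho^{-1-\alpha}g_k(\rho\,\cdot)$ are bounded by $Cr_k^{-\eta}$ and differ by at most $Cr_k^\sigma$ in $B_1$.

By (19), $|\Phi_{\hat g_k}(0)|=\pi_k$. Dividing both functions by $Cr_k^{-\eta}$ and applying Lemma 6.3 gives
$$
|\pi_{k+1}-\pi_k|\le Cr_k^{-m\eta+\sigma\vartheta/30}=Cr_k^{\sigma\vartheta/60}.
$$
These errors are summable, and $\pi_0\le C$ by (20). Hence $\pi_k\le C$ whenever $r_k$ is admissible.

**Step 3: conclusion.** By (22),
$$
\sup_{B_\rho}|g_k-g_k(0)|\le\rho|Dg_k(0)|+\rho^{1+\alpha}\big(C_0\pi_k^\alpha+\tfrac12\|g_k\|_{L^\infty(B_1)}\big).
$$
Using (24), Step 2 and $U_{r_k}(0)=0$, we obtain $A_{k+1}\le\frac12A_k+C$. Thus $A_k\le C$ whenever $r_k$ is admissible.

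Given an admissible $r\le r_*$, choose $k$ with $r_{k+1}<r\le r_k$. Then $r_k$ is admissible, so
$$
\sup_{B_r}|u(\cdot,0)-u(0,0)|\le Cr^{1+\alpha}.
$$
Theorem B with $\gamma=(1+\alpha)/2$ gives $|u(x,t)-u(x,0)|\le Cr^{1+\alpha}$ in $Q_r$. Therefore $\omega_u(r)\le Cr^{1+\alpha}$. For $r>r_*$ this bound is trivial. Lemma 4.1 completes the proof. ∎

Corollary D follows from Theorems A and B, Proposition C and Corollary 6.2.

## References

[ABM] M. Akman, A. Banerjee, I. H. Munive, *Borderline gradient continuity for the normalized $p$-parabolic operator*, arXiv:2211.15246.

[AIM] K. Astala, T. Iwaniec, G. Martin, *Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane*, Princeton University Press, 2009.

[AP] A. Attouchi, M. Parviainen, *Hölder regularity for the gradient of the inhomogeneous parabolic normalized $p$-Laplacian*, Commun. Contemp. Math. 20 (2018); arXiv:1610.04987.

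[APR] A. Attouchi, M. Parviainen, E. Ruosteenoja, *$C^{1,\alpha}$ regularity for the normalized $p$-Poisson problem*, J. Math. Pures Appl. 108 (2017).

[AS] P. Andrade, M. Santos, *Improved regularity for the parabolic normalized $p$-Laplace equation*, Calc. Var. Partial Differential Equations 61 (2022), Paper 196.

[ATU] D. Araújo, E. Teixeira, J. M. Urbano, *A proof of the $C^{p'}$-regularity conjecture in the plane*, Adv. Math. 316 (2017).

[BI] B. Bojarski, T. Iwaniec, *$p$-harmonic equation and quasiregular mappings*, Banach Center Publ. 19 (1987).

[CIL] M. Crandall, H. Ishii, P.-L. Lions, *User's guide to viscosity solutions of second order partial differential equations*, Bull. Amer. Math. Soc. 27 (1992).

[DPZZ] H. Dong, F. Peng, Y. R.-Y. Zhang, Y. Zhou, *Hessian estimates for equations involving $p$-Laplacian via a fundamental inequality*, Adv. Math. 370 (2020).

[IM] T. Iwaniec, J. Manfredi, *Regularity of $p$-harmonic functions on the plane*, Rev. Mat. Iberoamericana 5 (1989).

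[IS] C. Imbert, L. Silvestre, *An introduction to fully nonlinear parabolic equations*, in Lecture Notes in Math. 2086, Springer, 2013.

[JLM] P. Juutinen, P. Lindqvist, J. Manfredi, *On the equivalence of viscosity solutions and weak solutions for a quasi-linear equation*, SIAM J. Math. Anal. 33 (2001).

[JS] T. Jin, L. Silvestre, *Hölder gradient estimates for parabolic homogeneous $p$-Laplacian equations*, J. Math. Pures Appl. 108 (2017).

[KL] T. Kurkinen, Q. Liu, *Quantitative stability for quasilinear parabolic equations*, arXiv:2602.12657.

[LY] S.-C. Lee, H. Yun, *Time derivative estimates for normalized parabolic $p$-Laplace equations*, arXiv:2609.15501.

[M] J. Manfredi, *$p$-harmonic functions in the plane*, Proc. Amer. Math. Soc. 103 (1988).

[MSTU] J. Manfredi, A. Sobral, E. Teixeira, J. M. Urbano, *Higher-order estimates for $p$-harmonic functions in the plane*, arXiv:2611.24842.

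[Q] *Qualitative-to-quantitative regularity for degenerate equations*, arXiv:2610.13137.

[S] *Sharp regularity of $p$-harmonic functions near $p=2$*, arXiv:2612.13058.

[W] L. Wang, *On the regularity theory of fully nonlinear parabolic equations I, II*, Comm. Pure Appl. Math. 45 (1992).

[WZJ] J. Wang, Y. Zhang, F. Jiang, *Asymptotically Hölder gradient regularity for degenerate or singular parabolic normalized $p$-Laplace equations*, arXiv:2609.34855.
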